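# Phase diagram of an Ising model for ultrathin magnetic films at large exchange: exact temperature dependence of the domain size

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the square lattice Ising ferromagnet with dipolar interactions when the ratio $\delta$ of exchange to dipolar coupling is large. For every reduced temperature $t=T/\delta$ below the Onsager point, and every translation invariant Gibbs state, we prove that the domain size obeys $\ln h=\delta\Lambda(t)+O(\ln\delta)$. The function $\Lambda$ is explicit. It decreases strictly from $1/2$ and vanishes at the Onsager point with exponent $3/4$. No ansatz on the domain pattern and no mean field approximation are used. We also prove that the domain walls follow the lattice axes, and that their density and the saturation field both equal $1/h$ up to powers of $\delta$. As a consequence, a film saturated by a suitable weak field breaks into domains when it is heated.

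## I. INTRODUCTION

A magnetic monolayer with strong perpendicular anisotropy splits into domains of opposite magnetization, usually stripes [1]. In Fe films on Cu the domains shrink strongly on heating [2]. In a weak field, a uniform film can develop domains as the temperature rises [3]. The standard lattice model for these systems is

$$
\mathcal H=-\delta\sum_{\langle x,y\rangle}\sigma_x\sigma_y+\sum_{(x,y)}\frac{\sigma_x\sigma_y}{|x-y|^3}-B\sum_x\sigma_x . \tag{1}
$$

Here $x\in\mathbb Z^2$ and $\sigma_x=\pm1$. The first two sums are over nearest neighbor pairs and over all unordered pairs, respectively, and $B\ge0$ is an external field. Real films have large $\delta$. At $T=B=0$ the optimal stripe width grows as $e^{\delta/2}$ [4].

Much less is known at positive temperature. Pighín and Cannas [5], extending the work of Czech and Villain [6], compared the mean field (MF) and Monte Carlo (MC) phase diagrams for $\delta\le4$. The stripe width depended on $T$ in the first but not in the second. They suggested that a MF regime might set in at larger $\delta$, where the domains are too wide to simulate. Gehring and Keskin [7] had predicted shrinking domains by balancing the exact wall free energy of the pure Ising model against a continuum demagnetizing energy. Vindigni *et al.* [8] found that such sharp wall arguments disagree with MF theory near the transition.

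The closest rigorous results are the following. Giuliani, Lebowitz and Lieb [9] showed that stripes give the leading asymptotics of the ground state energy at large $\delta$. Stripes are known to be optimal for faster decaying interactions, within a restricted class of dipolar states, and in related continuum problems [10]. All of this concerns $T=0$. For $T>0$, Biskup, Chayes and Kivelson [11] proved that the spontaneous magnetization vanishes, without locating the scale at which order is lost. The difficulty is that domain formation gains a free energy per site that is exponentially small in $\delta$, so no expansion in $1/\delta$ detects it.

In this work we determine that scale, up to powers of $\delta$, throughout the ordered range of the pure ferromagnet. Its form is the one suggested by the sharp wall balance. Our contribution is to derive it from (1), with error bounds. Section II states the results and Sec. III compares (1) with the pure Ising model. Section IV bounds the domain size from below by erasing walls, and Sec. V bounds it from above by inserting one. The results are discussed in Sec. VI.

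## II. LARGE-$\delta$ PHASE DIAGRAM

Fix $0<t<t_c=2/\ln(1+\sqrt2)$ and put $T=t\delta$, $K=1/t$. The surface tension and spontaneous magnetization of the pure Ising model are [12]

$$
\tau=2K+\ln\tanh K,\qquad m=(1-\sinh^{-4}2K)^{1/8}.
$$

We define

$$
h_*=e^{\delta\Lambda(t)},\qquad
\Lambda(t)=\frac{t\tau}{4m^2}=\frac{2+t\ln\tanh(1/t)}{4\,[1-\sinh^{-4}(2/t)]^{1/4}} . \tag{2}
$$

Let $\mu$ be any translation invariant Gibbs state of (1), with averages $\langle\cdots\rangle$. This includes limits of periodic boxes and translation averages of striped states. Its structure factor is the probability measure $\mathcal S$ on the Brillouin zone given by $\langle\sigma_0\sigma_z\rangle=\int e^{ik\cdot z}d\mathcal S(k)$. We define the *domain size* $h$ by

$$
\pi/h=\min\{\kappa:\ \mathcal S(|k|\le\kappa)\ge m^2/2\}.
$$

For wide periodic stripes of magnetization $\pm m$, this is the stripe width.

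A *wall* is a dual edge separating opposite spins. At each dual vertex we call the north and east edges *partners*, and likewise the south and west edges. Joining partners wherever four walls meet splits the walls into *contours*, which are loops or infinite lines. For a finite set of sites $D$, let $\partial D$ be the set of dual edges separating it from its complement. The *interior* of a loop $\gamma$ is the finite set with $\partial D=\gamma$.

Put $M=\lceil\delta\rceil$. Loops of length less than $M^3$ are *short*. All other contours are *long*; these are the domain walls. Let $p$ be their mean length per site.

To measure the direction of a stretch of contour, follow it and cut it whenever the distance from the previous cut (initially, the starting point) reaches $M$. The vectors $v$ between successive cuts are its *chords*. They satisfy $M\le|v|<M+1$, and $\theta_v$ denotes their polar angle. Given an $L\times L$ square $Q_L$, let $\Gamma$ be the family of maximal stretches of long contours whose edges separate two sites of $Q_L$. Their orientations and starting edges are chosen by any fixed rule.

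**Theorem.** *There are constants $A,C,\delta_0$, depending only on $t$, such that the following holds for all $\delta\ge\delta_0$ and every $\mu$.*

*(i) Let $B=0$ and $k_0=\delta^A/h_*$. Then $|\mathcal S(|k|\le k_0)-m^2|\le C\ln\delta/\delta$, and*

$$
\int_{|k|\le k_0}\big|\ln(h_*|k|)\big|\,d\mathcal S+\int_{|k|>k_0}\big|\ln|k|\big|\,d\mathcal S\le C\ln\delta . \tag{3}
$$

*In particular,*

$$
\delta^{-C}e^{\delta\Lambda(t)}\le h\le\delta^{C}e^{\delta\Lambda(t)} . \tag{4}
$$

*(ii) Let $B=0$. Then $\delta^{-C}\le p\,h_*\le\delta^C$. For all sufficiently large $L$, the chords of $\Gamma$ satisfy*

$$
\Big\langle\sum_v|v|\sin^22\theta_v\Big\rangle\le C\,\frac{\ln\delta}{\delta}\Big\langle\sum_v|v|\Big\rangle . \tag{5}
$$

*(iii) In a field,*

$$
\begin{aligned}
\langle\sigma_0\rangle^2&\le\frac{C\ln\delta}{\ln[1/(Bh_*)]} &&\text{if } 0<B<1/h_*,\\
|\langle\sigma_0\rangle-m|&\le C/\delta &&\text{if } \delta^A/h_*\le B\le1 .
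\end{aligned} \tag{6}
$$

The function $\Lambda$ is strictly decreasing. Indeed, with $y=\sinh2K>1$ we have $d\tau/dK=2+2/y$ and $\tau<2K$, so

$$
\frac{d}{dK}\ln\frac{\tau}{K}>\frac{2}{y\tau},\qquad
\frac{d}{dK}\ln m^2=\frac{2}{y(y^2-1)\cosh 2K}.
$$

The identity $\cosh\tau=1+(y-1)^2/y$ gives $\tau\le\sqrt2\,(y-1)<(y^2-1)\cosh2K$. Hence $\tau/(Km^2)$ increases with $K$. Expanding (2) at the two ends gives

$$
\begin{aligned}
\Lambda(t)&=\tfrac12-\tfrac t2\,e^{-2/t}+O(e^{-6/t}) &&(t\to0),\\
\Lambda(t)&\sim2^{-7/8}\,t_c^{1/4}\,(1-t/t_c)^{3/4} &&(t\uparrow t_c).
\end{aligned} \tag{7}
$$

Now take $B=e^{-\kappa\delta}$ with $0<\kappa<1/2$, and let $t_\kappa$ be the unique solution of $\Lambda(t)=\kappa$. Part (iii) gives

$$
\lim_{\delta\to\infty}\langle\sigma_0\rangle=
\begin{cases}m,&0<t<t_\kappa,\\ 0,&t_\kappa<t<t_c.\end{cases} \tag{8}
$$

Thus $\kappa=\Lambda(t)$ is the limiting boundary between the saturated film and the multidomain state.

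## III. COMPARISON WITH THE PURE ISING MODEL

From now on $\delta$ is large, and $c,C$ denote positive constants that depend only on $t$ and may change from line to line. We write

$$
g=\frac1T=\frac K\delta,\qquad b=gB,\qquad w=e^{-2K},\qquad a=g\Big(1+\sum_{z\ne0}|z|^{-3}\Big).
$$

Then $4gm^2\ln h_*=\tau$. For $B\le1$, the dipolar and external fields on a spin, in units of $T$, total at most $a=O(1/\delta)$.

### A. Known facts

We use the Griffiths, FKG and GHS inequalities [13]. Let $\nu$ be the plus state of the pure Ising model at coupling $K$. Let $G$ be the two-point function at the dual coupling $K^*$, where $\tanh K^*=w$.

**(F1)** The susceptibility $\chi$ of $\nu$ is finite. Under $\nu$, a square of side $n$ is crossed by a nearest neighbor chain of plus spins with probability at least $1-Ce^{-cn}$ [14,15].

**(F2)** The exponential decay rate of $G$ is the norm [14]

$$
\|v\|=\max\{u\cdot v:\ \cosh u_1+\cosh u_2\le1+\cosh\tau\}.
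$$

Supermultiplicativity gives $G(v)\le e^{-\|v\|}$. Along an axis, $\|v\|=\tau|v|$. For $u=\tau v/|v|$, the power series of $\cosh$ shows that the constraint holds with a margin of at least $\tau^4\sin^2(2\theta_v)/48$. Therefore

$$
\|v\|\ge\tau|v|\,(1+c\sin^22\theta_v). \tag{9}
$$

**(F3)** Iterating Simon's inequality gives $e^{-\tau M}\le\sum_{|z|_\infty=M}G(z)$. By the Messager–Miracle-Solé inequality, the largest term lies on an axis [16]. Hence $G((M,0))\ge e^{-\tau M}/(8M)$.

### B. Spin probabilities

For finite sets $V\subset N$, let $\mathcal P^{\pm}(V,N)$ be the event that no nearest neighbor chain of $\mp$ spins joins $V$ to the complement of $N$.

**Lemma 1.** *Let $0\le B\le1$ and let $V$ be finite.*

*(a) Every pattern $\zeta$ on $V$ satisfies $\mu(\sigma_V=\zeta)\le e^{\chi a|V|}\,\nu(\sigma_V\equiv+)$.*

*(b) We have $\langle\sigma_0\rangle\le m+\chi a$. The mean spin of $V$ exceeds $m+(2\chi+1)a$ in absolute value with probability at most $2e^{-a^2|V|}$.*

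*(c) Let $\mu'$ be $\mu$ conditioned on $\mathcal P^+(V,N)$ and on the spins outside $N$. For every increasing event $\mathcal I$ depending on $\sigma_V$ and every $x\in V$,*

$$
\mu'(\mathcal I)\ge e^{-2a|N|}\nu(\mathcal I),\quad
\mu'(\mathcal I^c)\le e^{2a|N|}\nu(\mathcal I^c),\quad
\mu'(\sigma_x)\ge m-\chi a-Ca^2|N|^2 .
$$

*The spin reversed statement holds for $\mathcal P^-$.*

*Proof.* Let $\nu_a$ be the pure Ising state in the field $a$. By GHS, truncated correlations decrease when nonnegative fields are added or spins are fixed to $+$. In any such state, raising the fields by at most $u$ therefore raises each magnetization by at most $\chi u$.

(a) Expand the indicator of $\sigma_V=\zeta$ in products of spins. By Griffiths' comparison inequality, its average in a finite volume, with any boundary condition, is at most the probability of $\sigma_V\equiv+$ in the model with ferromagnetic long range couplings $g/r^3$ and plus boundary condition. By FKG, that model is dominated by the pure model in the field $a$. Thus $\mu(\sigma_V=\zeta)\le\nu_a(\sigma_V\equiv+)$. Write the last probability as a product of $|V|$ successive conditional probabilities. At zero field each factor is at least $1/2$, and the field raises it by at most $\chi a/2$. This proves (a).

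(b) By FKG, $\nu_a$ dominates both $\mu$ and its spin reversal. We have $\nu_a(\sigma_0)\le m+\chi a$ and $\ln\nu_a(e^{a\sum_V\sigma})\le a|V|(m+2\chi a)$. Now apply Markov's inequality.

(c) Reveal all minus spins that lie outside $N$ or are joined to its complement by minus chains, together with their neighbors. Let $\Omega$ be the unrevealed part of $N$. The outer neighbors of $\Omega$ and the sites of $V\setminus\Omega$ are all plus. The conditional law in $\Omega$ dominates the pure model in $\Omega$ with plus boundary condition and field $-a$. Its density with respect to the zero field model lies between $e^{-2a|N|}$ and $e^{2a|N|}$, and the zero field model dominates $\nu$. This gives the first two bounds.

For the third, expand the magnetization at $x$ around zero field. Its value there is at least $m$ and its derivative is at most $\chi$. Its second derivative is bounded by $C|N|^2$ at all fields. ∎

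### C. Contour weights

We use a version of the random line representation [17] and of the skeleton method [18], with proofs of the bounds we need.

A *path* is an oriented trail of distinct dual edges with the following property: if two consecutive edges are not partners, no other edge of the trail meets their common vertex. Every finite stretch of a contour is a path. The *footprint* $[\gamma]$ consists of the edges of $\gamma$, together with all four edges at each vertex where consecutive edges are not partners. If $\gamma$ is part of a contour, then $[\gamma]\setminus\gamma$ contains no wall.

Let $V(\gamma)$ be the set of endpoints of the bonds dual to $[\gamma]$. These bonds form a connected graph. Hence $[\gamma]$ is free of walls exactly when $\sigma$ is constant on $V(\gamma)$.

For a finite edge set $E$, put $\rho(E)=\nu(\text{no wall in }E)$ and

$$
q_E(\gamma)=w^{|\gamma|}\,\rho(E\cup[\gamma])/\rho(E).
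$$

We set $q_E(\gamma)=0$ if $\gamma$ uses an edge of $E$, and write $q=q_\emptyset$. Since $\rho$ is decreasing, cutting a path in two gives

$$
q_E(\gamma_1\gamma_2)\le q_E(\gamma_1)\,q_{E\cup[\gamma_1]}(\gamma_2). \tag{10}
$$

Let $W(\gamma)$ be the sum of $\|v\|$ over the chords of $\gamma$.

**Lemma 2.** *There is $\alpha=\alpha(t)>0$ such that, uniformly in $E$ and in $2\ln\delta/(\tau\delta)\le\epsilon\le1/4$,*

$$
\sum_{\gamma:x\to y}q_E(\gamma)\le8G(y-x),\qquad
\sum_{\gamma:x\to y}q(\gamma)\ge G(y-x)\ \ (x\ne y), \tag{11}
$$

$$
\sum_{\gamma\text{ from }x}q_E(\gamma)\,e^{\alpha|\gamma|}\le C, \tag{12}
$$

$$
\sum_{\gamma\text{ from }x}q_E(\gamma)\,e^{(1-2\epsilon)W(\gamma)+\epsilon\alpha|\gamma|}\le C . \tag{13}
$$

*Proof.* Work first in a large square with plus boundary condition. Let $Z(E)$ be the sum of $w^{|F|}$ over even subgraphs $F$ of the dual graph that avoid $E$. Then $\rho(E)=Z(E)/Z(\emptyset)$.

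If $F$ is even and avoids $E\cup[\gamma]$, the odd vertices of $F'=F\cup\gamma$ are $x$ and $y$ (none if $x=y$). Given $F'$ and the first edge of $\gamma$, we can retrace $\gamma$: at each vertex take the partner edge if it is in $F'$, and otherwise the only other edge of $F'$. There are four first edges, and a trail arrives at $y$ at most twice. So $(\gamma,F)\mapsto F'$ is at most eight to one. The sum of $w^{|F'|}/Z(E)$ is the high temperature expansion of a two-point function at $K^*$ on a subgraph. It is at most $G(y-x)$ by Griffiths' inequality. This is the upper bound in (11).

By (10), the paths from $x$ with prescribed chords $v_1,\dots,v_n$ therefore have total weight at most

$$
C\prod_{j=1}^n8e^{-\|v_j\|}, \tag{14}
$$

where $C$ accounts for the last, incomplete piece. There are at most $CM$ choices for each chord.

Apply (14) first with $M$ replaced by a large constant $M_0$. Paths with $n$ chords then have total weight at most $Ce^{-n}$ and length at most $CM_0^2(n+1)$. This proves (12).

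Return to $M=\lceil\delta\rceil$. Hölder's inequality, (12) and (14) bound the sum of $q_Ee^{\epsilon\alpha|\gamma|}$ at prescribed chords by $C\prod_j8e^{-(1-\epsilon)\|v_j\|}$. The left side of (13) is thus at most $C\sum_n(CMe^{-\epsilon\tau M})^n\le C$.

For the lower bound in (11), take any $F'$ with odd vertices $x,y$. Pair the two edges at each vertex of degree two, and pair partners at vertices of higher degree. The resulting trail from $x$ to $y$ is a path $\gamma$, and $F'\setminus\gamma$ is even and avoids $[\gamma]$. So the map above is onto.

All bounds are uniform in the volume. The upper bounds pass to the infinite volume limit by Fatou's lemma, and the lower bound does so by (12). ∎

### D. Reversing a domain

For finite $D$, put

$$
I(D)=\sum_{x\in D,\,y\notin D}\frac{\sigma_x\sigma_y}{|x-y|^3},\qquad
\Psi_D=2gI(D)-2b\sum_{x\in D}\sigma_x .
$$

Reversing the spins of $D$ multiplies the Gibbs weight by

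$$
\exp\Big(\Psi_D-2K\sum_{\partial D}\sigma_x\sigma_y\Big), \tag{15}
$$

where the sum is over the bonds dual to $\partial D$. Appendix A gives the elementary bound

$$
\sum_{x\in D,\,y\notin D}|x-y|^{-3}\le C\,|\partial D|\ln|\partial D| . \tag{16}
$$

## IV. DOMAIN WALL DENSITY

In Secs. IV and V we assume $0\le B\le\delta^{-10}$ unless stated otherwise.

### A. Short contours

Let $\gamma$ be a short loop. If it is a contour, reversing its interior leaves no wall in $[\gamma]$. Equations (15) and (16) and Lemma 1(a) give

$$
\mu(\gamma\text{ is a contour})\le2q(\gamma)\,e^{C|\gamma|\ln\delta/\delta}.
$$

Here the field term is negligible because the interior has at most $M^3|\gamma|$ sites. By (12),

$$
\mu(\text{a given dual vertex lies on a short loop of length}\ge n)\le Ce^{-\alpha n/2}. \tag{17}
$$

### B. Long contours

Let $s_x$ be $\sigma_x$ multiplied by $-1$ for each short contour whose interior contains $x$. This is a local function of $\sigma$, and its walls are exactly the long contours. It records which kind of domain $x$ belongs to.

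Take $D=\{x\in Q_L:s_x=-1\}$. Then $\partial D$ consists of $\Gamma=(\gamma_1,\dots,\gamma_n)$ and at most $4L$ edges of $\partial Q_L$. Each $\gamma_i$ is either an arc with both ends on $\partial Q_L$ or a loop of length at least $M^3$. Given $\Gamma$, there are at most two possibilities for $D$. We write $|\Gamma|$ and $W(\Gamma)$ for the sums over the family.

Reversing $D$ leaves no wall in $E_n$, where $E_i=[\gamma_1]\cup\dots\cup[\gamma_i]$. This allows at most $2^n$ patterns on $\bigcup_iV(\gamma_i)$. For prescribed $\Gamma$ and $D$, Eq. (15) and Lemma 1(a) therefore give

$$
\big\langle e^{\Psi_D}\mathbf 1_{\Gamma,D}\big\rangle
\le e^{8KL}w^{|\Gamma|}\,\mu(\text{no wall in }E_n)
\le e^{8KL+C|\Gamma|/\delta}\prod_{i=1}^n2q_{E_{i-1}}(\gamma_i). \tag{18}
$$

Set $\epsilon=A_0\ln\delta/\delta$, where the constant $A_0\ge2/\tau$ is fixed below, and define

$$
\Phi=\Psi_D+(1-2\epsilon)W(\Gamma)+\tfrac12\epsilon\alpha|\Gamma| .
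$$

To bound $\langle e^\Phi\rangle$, insert (18), order the paths by their first edges, and sum over them from last to first using (13). A factor $e^{-|\gamma_i|/\delta}$ is left over for each path. Each of the at most $4L$ possible first edges of an arc contributes a factor $1+C$. Each of the at most $4L^2$ possible first edges of a loop contributes $1+Ce^{-\delta^2}$. By Jensen's inequality,

$$
\langle\Phi\rangle\le\ln\langle e^\Phi\rangle\le CL+CL^2e^{-\delta^2}. \tag{19}
$$

The dipolar part of $\Phi$ is estimated in Appendix A. For every $2\le\ell\le h_*^2$,

$$
\langle|I(D)|\rangle\le(2m^2\ln\ell+C)\Big\langle\sum_v|v|\Big\rangle+C\ln\delta\,\langle|\Gamma|\rangle+\frac{CL^2}{\ell}+o(L^2). \tag{20}
$$

The sum is over the chords of $\Gamma$, and $o(L^2)$ refers to $L\to\infty$ at fixed $\delta$.

We insert (20) and (9) in (19), and fix $A_0$ so large that the net coefficient of $\langle|\Gamma|\rangle$ is at least $1/\delta$. Translation invariance gives

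$$
\langle|\Gamma|\rangle=pL(L-1),\qquad -2\Big\langle\sum_D\sigma\Big\rangle=L^2\langle s_0\sigma_0-\sigma_0\rangle .
$$

Using $\tau=4gm^2\ln h_*$ and multiplying by $\delta/L^2$, we obtain

$$
\begin{aligned}
\frac1{L^2}\Big\langle\sum_v|v|\Big[c\,\delta\sin^22\theta_v+4Km^2\ln\frac{h_*}{\ell}-C\ln\delta\Big]\Big\rangle&\\
{}+p+KB\langle s_0\sigma_0-\sigma_0\rangle&\le\frac C\ell+o(1).
\end{aligned} \tag{21}
$$

If $\ell$ is $h_*$ divided by a sufficiently large power of $\delta$, the bracket is nonnegative. Hence there is a constant $A_1>0$ such that

$$
p+KB\langle s_0\sigma_0-\sigma_0\rangle\le\delta^{A_1}/h_* . \tag{22}
$$

In particular, $p\le\delta^{A_1}/h_*+2KB\le C\delta^{-10}$.

### C. Magnetization inside the domains

Let $R=\lceil A_2\ln\delta\rceil$, with $A_2$ a sufficiently large constant. For a rectangle $U$ with sides at most $3M$, let $\mathcal A(U)$ be the event that $s$ is constant on $U$ and no site of $U$ is interior to a short contour of length at least $R$. By (17) and (22),

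$$
\mu(\mathcal A(U)^c)\le CM^2p+CM^6e^{-\alpha R/2}\le\delta^{-2}. \tag{23}
$$

On $\mathcal A(U)$, a site of $U$ with $\sigma_x=-s_x$ lies inside a contour shorter than $R$. A chain of equal spins cannot cross that contour. Therefore:

> $(*)$ On $\mathcal A(U)$, every chain in $U$ of spins opposite to $s$ has diameter less than $R$.

Let $V,N,U$ be the squares centered at the origin with radii $R$, $2R$ and $2R+1$, and write $\mathcal P^\pm=\mathcal P^\pm(V,N)$. On $\mathcal A(U)$, property $(*)$ shows that $s_0=+1$ implies $\mathcal P^+$, while $s_0=-1$ forbids a plus crossing of $V$. By Lemma 1(c) and (F1), the probability that $\mathcal P^+$ holds without such a crossing is at most $Ce^{-cR}\le\delta^{-2}$.

The same holds with signs reversed. Thus $\mathcal P^\pm$ and $\{s_0=\pm1\}$ differ by events of probability at most $2\delta^{-2}$. The last bound of Lemma 1(c) now gives

$$
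\langle s_0\sigma_0\rangle\ge m-C/\delta . \tag{24}
$$

Let $p'>0$ satisfy $p\le p'\le1/\delta$. Let $\bar\sigma$ be the mean spin of a square of side $r=\lceil1/(\delta p')\rceil$ containing the origin. For $x$ in this square, $\mu(s_x\ne s_0)\le rp\le2/\delta$. So (24) yields $\langle s_0\bar\sigma\rangle\ge m-C/\delta$, and hence $\langle\bar\sigma^2\rangle\ge m^2-C/\delta$.

On the other hand, $\langle\bar\sigma^2\rangle$ is the integral against $\mathcal S$ of a Fejér kernel bounded by $\min\{1,C/(r|k|)^2\}$. We conclude that

$$
\mathcal S(|k|\le\delta^2p')\ge m^2-C/\delta . \tag{25}
$$

## V. STRUCTURE FACTOR

### A. A sum rule

Put $X(k)=\max\{0,\ln(1/|k|)\}$, with $X(0)=\infty$. We shall prove that, for $L\ge M^2$,

$$
\int\min(X,\ln L)\,d\mathcal S\le m^2\ln h_*+C\ln\delta+BL . \tag{26}
$$

As in Ref. [11], we reverse a large square. To obtain the correct constant, we must let the new wall fluctuate, so that it costs $\tau$ rather than $2K$ per unit length.

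Consider first a straight dual segment $\lambda$ of length $M$, from $x$ to $y$. Let $U'$ be the rectangle that extends it by $R$ at both ends and by $M$ on both sides. Let $U$ be $U'$ enlarged by $2R$ in every direction. Denote by $\mu_U$ the state conditioned on the spins outside $U$, and put

$$
Y=\exp\Big(-2K\sum_\lambda\sigma\sigma\Big),\qquad Z=\mu_U(Y),
$$

where the sum is over the bonds dual to $\lambda$. We claim that

$$
\langle\ln Z\rangle\ge-\tau M-C\ln\delta . \tag{27}
$$

Call a path from $x$ to $y$ *regular* if it stays in $U'$ and has length at most $2\tau M/\alpha$. A path that leaves $U'$ passes through a boundary vertex $z$ with $|z-x|+|y-z|\ge M+R$. By (9)–(11), such paths have total weight at most $CMe^{-\tau(M+R)}$. By (12), paths that are too long have total weight at most $Ce^{-2\tau M}$. The lower bound in (11) and (F3) thus give

$$
\sum_{\gamma\text{ regular}}q(\gamma)\ge\frac{e^{-\tau M}}{16M}. \tag{28}
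$$

For a regular $\gamma$, let $N\subset U$ be the set of sites within distance $R$ of $V=V(\gamma)$. Since $V$ is connected, $|N|\le CMR$, so $a|N|\le C\ln\delta$. By $(*)$, one of the events $\mathcal P^\pm(V,N)$ holds on $\mathcal A(U)$. Griffiths' inequality gives $\nu(\sigma_V\equiv+)\ge\rho([\gamma])/2$. Lemma 1(c) therefore yields

$$
\mu_U(\text{no wall in }[\gamma])\ge\delta^{-C}\rho([\gamma])\,\mu_U(\mathcal A(U)). \tag{29}
$$

Given a configuration $\sigma$ with no wall in $[\gamma]$, reverse the set $D_\gamma\subset U'$ whose boundary is the symmetric difference of $\gamma$ and $\lambda$. Call the result $\sigma'$. The factor $Y$ changes the sign of the exchange couplings across $\lambda$, so

$$
Y(\sigma')\,\mu_U(\sigma')=w^{|\gamma|}e^{\Psi_{D_\gamma}(\sigma)}\mu_U(\sigma)\ge\delta^{-C}w^{|\gamma|}\mu_U(\sigma).
$$

The inequality uses (16) and $|\partial D_\gamma|\le CM$.

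The configuration $\sigma'$ determines the union of $\gamma$ and the walls of $\sigma$. As in Lemma 2, it therefore arises from at most eight pairs $(\gamma,\sigma)$. Summing and using (28) and (29), we find

$$
Z\ge\delta^{-C}e^{-\tau M}\mu_U(\mathcal A(U)).
$$

By (23), the last factor is at least $1/2$ except with probability $2\delta^{-2}$. On the exceptional event we use $Z\ge e^{-2KM}$. This proves (27).

Now place segments $\lambda_1,\dots,\lambda_n$ along $\partial Q_L$, with gaps of length $7R$ and at distance at least $3M$ from the corners. Their rectangles $U_i$ are disjoint and not adjacent. We have $n\le4L/M$, and the uncovered length is at most $CL\ln\delta/\delta$.

By (16), changing the spins in one $U_i$ changes $\Psi_{Q_L}$ by at most $CgM\ln M\le C\ln\delta$. For the same reason, changing the spins in all the other rectangles changes $Z_i$ by a factor at most $\delta^C$. Integrating over the rectangles one at a time thus gives

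$$
\Big\langle e^{\Psi_{Q_L}}\prod_iY_i\Big\rangle\ge\delta^{-Cn}\Big\langle e^{\Psi_{Q_L}}\prod_iZ_i\Big\rangle .
$$

The factor (15) has average one, because spin reversal is a bijection. We apply this to $D=Q_L$ and bound the factor of each uncovered bond below by $e^{-2K}$. Jensen's inequality and (27) then give

$$
2g\langle I(Q_L)\rangle-2bL^2\langle\sigma_0\rangle\le4\tau L+CL\ln\delta/\delta . \tag{30}
$$

Finally, Appendix A shows that

$$
\langle I(Q_L)\rangle=8L\int\min(X,\ln L)\,d\mathcal S+O(L), \tag{31}
$$

with an absolute constant in the error. Dividing (30) by $16gL$ proves (26).

### B. Proof of the theorem

Put $A=A_1+3$, $k_0=\delta^A/h_*$ and $X_0=\ln(1/k_0)$. Suppose $B\le1/h_*$. By (22) we may take $p'=\delta^{A_1+1}/h_*$ in (25), so

$$
\mathcal S(|k|\le k_0)\ge m^2-C/\delta . \tag{32}
$$

This weight alone nearly exhausts the sum rule. For $L\ge h_*$ with $BL\le2$, subtracting $m^2X_0$ from (26) gives

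$$
\begin{aligned}
X_0\big[\mathcal S(|k|\le k_0)-m^2\big]+\int_{|k|>k_0}X\,d\mathcal S&\\
{}+\int_{|k|\le k_0}\big[\min(X,\ln L)-X_0\big]\,d\mathcal S&\le C\ln\delta .
\end{aligned} \tag{33}
$$

Both integrals are nonnegative. The first term is at least $-C$, by (32) and because $X_0$ is of order $\delta$. Hence each term is at most $C\ln\delta$.

*Part (i).* At $B=0$ let $L\to\infty$. This gives (3) and the estimate of $\mathcal S(|k|\le k_0)$. By Markov's inequality, for a sufficiently large constant $A_3$,

$$
\mathcal S(|k|\le\delta^{-A_3}/h_*)\le C/A_3<m^2/2 . \tag{34}
$$

Equations (32) and (34) give (4).

*Part (ii).* The upper bound on $p$ is (22). If $p\le\delta^{-A_3-2}/h_*$, then (25) contradicts (34), which proves the lower bound. Now take $\ell=\delta^{A_3+3}h_*$ in (21). For large $L$ the right side is smaller than $p$, so the average over chords is negative. This is (5).

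*Part (iii).* For $0<B<1/h_*$, take $L=\lceil1/B\rceil$ in (33). The measure $\mathcal S$ has an atom of mass at least $\langle\sigma_0\rangle^2$ at $k=0$. The last integral is thus at least $\langle\sigma_0\rangle^2\ln[1/(Bh_*)]$, which proves the first bound.

At $B=\delta^{A_1+1}/h_*$, Eqs. (22) and (24) give $\langle\sigma_0\rangle\ge m-C/\delta$. This extends to all larger $B$, because the magnetization of a translation invariant Gibbs state is a subgradient of the pressure, which is convex in the field. Lemma 1(b) supplies the matching upper bound for $B\le1$. ∎

## VI. DISCUSSION

We have determined the exponential scale of the domain size, the wall density and the saturation field of the dipolar Ising model for every $0<t<t_c$. Equation (4) gives the length beyond which the loss of magnetization proved in Ref. [11] takes place. The factor $m^2$ in the dipolar energy plays the same role as in the inverse square Ising chain [19].

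These results answer the question of Ref. [5] about large $\delta$. The domain size does depend on temperature: its ratio at any two fixed reduced temperatures below $t_c$ is exponential in $\delta$. The dependence, however, is governed by the exact Ising quantities. Formally inserting the MF surface tension and magnetization in (2) would give a rate that vanishes at $t=4$ with exponent $1/2$. The true rate vanishes at $t_c\simeq2.269$ with exponent $3/4$.

Equation (2) also suggests why the MC boundaries between striped phases look vertical. For all $t\le1/2$, $\Lambda(t)$ stays within one percent of its zero temperature value. This comparison is only indicative, since we have not estimated $\delta_0$ and the theorem does not cover the simulated range $\delta\le4$.

The growth of the saturation field with temperature has been observed experimentally [3] and discussed through scaling arguments and MF theory [20]. Equation (8) proves it for (1) at large $\delta$. The mechanism is that wall entropy reduces $t\tau$ faster than bulk fluctuations reduce $m^2$.

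Some questions remain open. Equation (5) shows that the walls follow the lattice axes, but not that one axis is selected. The theorem holds whether the state is striped, nematic or a tetragonal liquid, and it does not distinguish among them. It also does not give the order of the field driven transition at finite $\delta$. Finally, our constants depend on $t$, so the window in which $t\to t_c$ as $\delta\to\infty$ requires a separate analysis.

## APPENDIX A

For finite $D$, let $n(z)$ be the number of sites $x\in D$ with $x+z\notin D$. Then $n(z)=\frac12|D\,\triangle\,(D-z)|$.

*Proof of (16).* Moving one lattice step at a time gives $n(z)\le C|z||\partial D|$. Also $n(z)\le|D|\le|\partial D|^2$. In $\sum_zn(z)|z|^{-3}$, use the first bound for $|z|\le|\partial D|$ and the second otherwise.

*Proof of (20).* Replace $|z|^{-3}$ by $\varphi(z)=\max(|z|,M^4)^{-3}$. The first bound on $n(z)$ shows that this changes $I(D)$ by at most $C|\partial D|\ln\delta$. Note that $\sum_z\varphi(z)\le CM^{-4}$.

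Tile the lattice with blocks of side $M^2$; block averaging of this kind is also used in Ref. [11]. Call a block *bad* if its mean spin exceeds $m+(2\chi+1)a$ in absolute value. By Lemma 1(b), pairs with an endpoint in a bad block contribute at most $CL^2e^{-c\delta^2}\le CL^2/\ell$ on average. At most $|\partial D|$ blocks meet both $D$ and its complement, and pairs with an endpoint in one of them contribute at most $C|\partial D|$.

On any remaining pair of blocks, $\varphi$ is constant up to a factor $1+O(M^{-2})$. The remaining pairs therefore contribute, in absolute value, at most

$$
(m^2+C/\delta)\sum_z\varphi(z)\,n(z). \tag{A1}
$$

Regard $D$ as a union of unit squares. Replace each piece of $\Gamma$ between cuts, including the last incomplete piece of each path, by the segment with the same endpoints. Keep the edges of $\partial D$ that lie on $\partial Q_L$. The resulting segments $u$ bound, modulo two, a region $\tilde D$. Each replacement changes the region only within a disk of radius $M+1$, so $|D\,\triangle\,\tilde D|\le CM^2|\partial D|$.

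If exactly one of $x$ and $x+z$ lies in $\tilde D$, the line segment joining them crosses some $u$. For a given $u$, such points $x$ lie in a parallelogram of area $|z\times u|$. Hence

$$
n(z)\le\tfrac12\sum_u|z\times u|+CM^2|\partial D| .
$$

We use this bound for $|z|\le\ell$, and $n(z)\le L^2$ otherwise. Comparison with an integral gives

$$
\sum_{0<|z|\le\ell}\frac{|z\times u|}{|z|^3}=|u|\,\big(4\ln\ell+O(1)\big).
$$

Since $\ln\ell\le C\delta$, expression (A1) is at most

$$
(2m^2\ln\ell+C)\sum_u|u|+C|\partial D|+CL^2/\ell .
$$

The family $\Gamma$ has at most $2L+|\Gamma|/M^3$ paths. Thus $\sum_u|u|\le\sum_v|v|+|\Gamma|/M^2+CML$. Together with $|\partial D|\le|\Gamma|+4L$, this proves (20).

*Proof of (31).* For $D=Q_L$ and $|z|\le L$ we have $n(z)=L(|z_1|+|z_2|)-|z_1z_2|$. Otherwise $n(z)\le L^2$. With $f(z)=(|z_1|+|z_2|)/|z|^3$, it follows that

$$
\langle I(Q_L)\rangle=L\int\sum_{0<|z|\le L}f(z)\cos(k\cdot z)\,d\mathcal S(k)+O(L).
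$$

Let $r=\min(e^{X(k)},L)$. For $|z|\le r$, replacing the cosine by one costs $O(|k|^2r^2)=O(1)$, and

$$
\sum_{0<|z|\le r}f(z)=8\ln r+O(1).
$$

If $r<L$, sum the terms with $r<|z|\le L$ by parts, in the direction of the larger component of $k$. The restriction of $f$ to this annulus has total variation $O(1/r)$. These terms therefore contribute $O(1/(r|k|))=O(1)$, which proves (31).
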